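# Dirichlet series and Schauder bases of dilated functions in $L^p(0,1)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hedenmalm, Lindqvist, and Seip described the odd 2-periodic functions $\varphi$ whose dilates $\varphi(nx)$ form a Riesz basis of $L^2(0,1)$. We characterize those whose dilates form a Schauder basis of $L^p(0,1)$, for every $1<p<\infty$ and with no regularity assumption. The criterion is a square function inequality for Dirichlet convolutions, or equivalently a multiplier condition on the associated Dirichlet series. It implies that a basis of dilates in any $L^p$ is also a basis in $L^2$. We derive sharp explicit criteria for mildly smooth generators and for generators with regular, totally multiplicative coefficients.

## 1. Introduction

This paper has two aims. The first is to decide when the functions $\varphi(x),\varphi(2x),\varphi(3x),\dots$, in this order, form a Schauder basis of $L^p(0,1)$. The second is to turn the answer into conditions that can be checked on the Fourier coefficients.

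We regard $\varphi\in L^p(0,1)$ as an odd function of period 2 and put $\varphi_n(x)=\varphi(nx)$ and $e_n(x)=\sqrt2\sin n\pi x$. Following Beurling, we attach to $\varphi\sim\sum a_ne_n$ the Dirichlet series
$$f(s)=\sum_{n=1}^\infty a_nn^{-s}.$$
A complete system must have $a_1\ne0$, so we take $a_1=1$ and write $1/f(s)=\sum b_nn^{-s}$. Hedenmalm, Lindqvist, and Seip [8] proved that $\{\varphi_n\}$ is a Riesz basis of $L^2(0,1)$ exactly when $f$ and $1/f$ are bounded and analytic in $\Re s>0$. The two Riesz inequalities are treated separately in [1]. Nikolski's survey [14] gives the history, including an early announcement by Kozlov.

For $p\neq2$, the usual way to obtain a basis is to show that $e_n\mapsto\varphi_n$ extends to an automorphism of $L^p$; see [4] and the recent work of Billner and Schneider [3] on summable coefficients. This method cannot reach bases that are inequivalent to the sine system. Mityagin [13] studied trigonometric polynomials $\varphi$, and even in that class he left some cases undecided.

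Our main result, Theorem 3.1, covers all $\varphi$ and all $1<p<\infty$. With $*$ denoting Dirichlet convolution, put
$$Q_Nc=a*\big(1_{[1,N]}\cdot(b*c)\big).$$
*The system $\{\varphi_n\}$ is a Schauder basis of $L^p(0,1)$ if and only if there is a constant $R$ such that*
$$\Big\|\Big(\sum_j|Q_{N_j}c_j|^2\Big)^{1/2}\Big\|_{\ell^p}\le R\,\Big\|\Big(\sum_j|c_j|^2\Big)^{1/2}\Big\|_{\ell^p}\tag{1-1}$$
*for all finite families of positive integers $N_j$ and finitely supported sequences $c_j$.* The theorem also expresses this condition through the values of $f$ in the right half-plane. For $p=1$ there are no bases of dilates.

Section 4 draws some general conclusions. *A basis of dilates in $L^p$ is a basis in $L^2$ and in all intermediate spaces.* Furthermore, *if $\sum|a_n|(\log n)^{\min(1/2,1/p)}<\infty$, then the condition of* [8] *is necessary and sufficient for a basis in $L^p$.* The exponent of the logarithm is best possible.

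Section 5 concerns totally multiplicative coefficients. For these, the Riesz basis condition is $\sum_q|a_q|<\infty$, the sum being over the primes [8, Corollary 5.3]. We determine the range of $p$ in which the dilates form a basis, apart from its endpoints. Under a monotonicity assumption we settle the endpoints too: *if $q|a_q|$ is eventually nonincreasing and $p\ne2$, the dilates form a basis of $L^p$ if and only if*
$$\sum_q\frac{(q|a_q|)^\beta}{q}<\infty,\qquad\frac1\beta=\Big|\frac1p-\frac12\Big|.$$
This yields examples showing that (1-1) can be replaced neither by uniform boundedness of the $Q_N$ nor by Muckenhoupt conditions on powers of $|f|$.

## 2. Partial sums and convolution operators

Throughout, $1<p<\infty$, $p'$ is the conjugate exponent, $q$ is a prime, and $\mathbb C_+=\{\Re s>0\}$. All pairings $\langle\cdot,\cdot\rangle$ are bilinear, and "basis" means Schauder basis.

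### 2.1. The partial sum operators

The series for $f$ and $1/f$ converge absolutely when $\Re s$ is large. As in [8, §5.1], the polynomials $\psi_n=\sum_{d|n}b_{n/d}e_d$ are biorthogonal to the $\varphi_n$. For real $N>0$ put
$$S_Nh=\sum_{n\le N}\langle h,\psi_n\rangle\varphi_n,\qquad K_p=\sup_N\|S_N\|_{L^p\to L^p}.$$
If $h$ has sine coefficients $c$, then $S_Nh$ has sine coefficients $Q_Nc$. Explicitly,
$$Q_Nc(m)=\sum_{kn=m}\kappa_k(N/n)\,c(n),\qquad\kappa_k(x)=\sum_{d|k,\ d\le x}a_{k/d}b_d.\tag{2-1}$$
Let $R_p(f)\in[1,\infty]$ be the best constant in (1-1). It is defined for every sequence $a$ with $a_1=1$.

**Lemma 2.1.** *The system $\{\varphi_n\}$ is a basis of $L^p(0,1)$ if and only if $K_p<\infty$.*

*Proof.* For a basis, the $S_N$ are the partial sum projections, so they are uniformly bounded. Conversely, let $K_p<\infty$. The functions $S_Nh$ and $h$ have the same coefficients up to $N$, so $S_Nh\to h$ weakly. Thus the span of the $\varphi_n$ is dense, and $S_Nh\to h$ in norm. Biorthogonality gives uniqueness of the expansion. ∎

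We use three classical facts [16, Chapter XV]. By the Marcinkiewicz–Zygmund theorem, a bounded operator on $L^p$ acts on $L^p(\ell^2)$ with the same norm. Next, let $s_Ih$ be the part of the sine series of $h$ with frequencies in an interval $I$. The vector form of M. Riesz's theorem and the Littlewood–Paley inequality state that
$$\Big\|\Big(\sum_j|s_{I_j}h_j|^2\Big)^{1/2}\Big\|_p\le C_p\Big\|\Big(\sum_j|h_j|^2\Big)^{1/2}\Big\|_p,\qquad\Big\|\Big(\sum_j|s_{[2^j,2^{j+1})}h|^2\Big)^{1/2}\Big\|_p\le C_p\|h\|_p.\tag{2-2}$$

### 2.2. Transference

Let $\Gamma=(\Gamma_k)_{k\ge1}$ be a sequence of bounded operators on a Banach space $X$. For finitely supported $G:\mathbb Q_+\to X$ put
$$\Gamma*G(\omega)=\sum_k\Gamma_kG(\omega/k).$$
Denote the norm of this operator on $\ell^p(\mathbb Q_+;X)$ by $\|\Gamma\|_{p,X}$. By Fatou's lemma, this norm is lower semicontinuous under termwise convergence of $\Gamma$.

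Multiplying $\Gamma_k$ by $\chi(k)$, where $\chi$ is a character of $\mathbb Q_+$, does not change the norm. Hence
$$\|w\Gamma\|_{p,X}\le\|\Gamma\|_{p,X}\tag{2-3}$$
whenever $w$ is an integral of characters against a measure of total variation at most 1. We need three such weights:

- $k^{-s}$ with $\Re s>0$, obtained from the Poisson kernel;
- the finitely supported weight $w_T(k)=(1-T^{-1}\log k)_+=\int k^{-it}\Phi_T(t)\,dt$, where $\Phi_T$ is the Fejér kernel;
- the indicator of the primes, $\frac1{2\pi}\int_0^{2\pi}e^{i\theta(\Omega(k)-1)}d\theta$, where $\Omega$ counts prime factors with multiplicity.

The next lemma is a standard form of the transference principles of [6] and [12].

**Lemma 2.2.** *Let $\Gamma$ be finitely supported. If the multiplicative semigroup $\mathbb N$ acts on a $\sigma$-finite measure space by measure preserving maps $\theta_k$, then*
$$\Big\|\sum_k\Gamma_k(F\circ\theta_k)\Big\|_{L^p(X)}\le\|\Gamma\|_{p,X}\|F\|_{L^p(X)}.$$
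*The constant is optimal for the action $\theta_kx=x-\log k$ on $\mathbb R$. Also, $\|\sum_k\Gamma_k\|\le\|\Gamma\|_{p,X}$.*

*Proof.* Consider the finitely many primes dividing elements of the support. Let $E$ consist of their products with exponents at most $L$, and let $E'$ be the union of the sets $kE$, with $k$ in the support. Then $|E'|/|E|\to1$ as $L\to\infty$.

Put $G_x(1/n)=F(\theta_nx)$ for $n\in E'$, and $G_x=0$ elsewhere. For $n\in E$ we have $\Gamma*G_x(1/n)=\sum_k\Gamma_kF(\theta_k\theta_nx)$. Integration in $x$ gives
$$|E|\,\Big\|\sum_k\Gamma_k(F\circ\theta_k)\Big\|^p\le\|\Gamma\|_{p,X}^p\,|E'|\,\|F\|^p,$$
which proves the inequality. For optimality, take $F(x)=\sum_\omega G(\omega)1_{[0,\varepsilon]}(x-\log\omega)$ with $\varepsilon$ small. The last assertion is the case of a one-point space. ∎

### 2.3. A convolution model

For functions on $\mathbb R$, let $\tau_n\eta(y)=\eta(y-\log n)$, and let $P$ be multiplication by $1_{(-\infty,0]}$. From now on,
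$$\Gamma_k=\sum_{d|k}a_{k/d}b_d\,\tau_{k/d}P\tau_d,\qquad\text{so that}\qquad\Gamma_k\eta(y)=\kappa_k(ke^{-y})\,\eta(y-\log k).$$

**Lemma 2.3.** *We have*
$$\|\Gamma\|_{p,L^2(\mathbb R)}=R_p(f),\qquad\|\Gamma\|_{p,L^p(\mathbb R)}=\sup_N\|Q_N\|_{\ell^p\to\ell^p},\qquad R_{p'}(1/f)\le1+R_p(f).$$

*Proof.* By translation invariance on $\mathbb Q_+$, it suffices to consider $G$ supported in $\mathbb N$. For $r\in\mathbb R$ put $c_r(n)=G(n)(\log n-r)$. By (2-1),
$$(\Gamma*G)(m)(\log m-r)=Q_{e^r}c_r(m).$$
The operator $Q_{e^r}$ vanishes for $r<0$ and equals $Q_N$ on $[\log N,\log(N+1))$. Expanding in an orthonormal basis of $L^2$ on each of these intervals gives the first identity. Fubini's theorem gives the second.

Now transpose the convolution operator and apply the reflections $\omega\mapsto1/\omega$ and $y\mapsto-y$. The resulting operator on $\ell^{p'}(\mathbb Q_+;L^2)$ has coefficients $\sum_{d|k}a_{k/d}b_d\,\tau_d(I-P)\tau_{k/d}$. It is therefore the identity minus the convolution operator belonging to $1/f$. ∎

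## 3. The theorem on bases

Write $\hat\eta(\xi)=\int\eta(y)e^{-iy\xi}dy$. Let $f(s+\partial)$ be the operator on $L^2(\mathbb R)$ that multiplies $\hat\eta(\xi)$ by $f(s+i\xi)$. In any half-plane where $f$ and $1/f$ are bounded and analytic,
$$\Pi(s)=f(s+\partial)\,P\,f(s+\partial)^{-1}$$
is a bounded analytic operator function. On the Fourier side it is the Riesz projection conjugated by $f(s+i\,\cdot)$. For large $\Re s$ we have $\Pi(s)=\sum_k\Gamma_kk^{-s}$.

**Theorem 3.1.** *Let $1<p<\infty$, $\varphi\in L^p(0,1)$, and $a_1=1$. The following are equivalent.*

(a) *$\{\varphi(nx)\}_{n\ge1}$ is a Schauder basis of $L^p(0,1)$.*

(b) *$R_p(f)<\infty$.*

(c) *Both $f$ and $1/f$ extend analytically to $\mathbb C_+$ and are bounded in each half-plane $\Re s\ge\sigma>0$, and the functions $t\mapsto\Pi(\sigma+it)$ are Fourier multipliers of $L^p(\mathbb R;L^2(\mathbb R))$, uniformly for $\sigma>0$.*

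*The supremum of the multiplier norms in* (c) *equals $R_p(f)$, and*
$$\tfrac12R_p(f)\le K_p\le C_pR_p(f)^2.$$
*Moreover, any sequence $a$ with $a_1=1$ that satisfies* (b) *is the coefficient sequence of a function in $L^p(0,1)$.*

The proof has three parts.

### 3.1. Proof that $R_p(f)\le2K_p$

The idea is that a single $S_N$ contains copies of all the $Q_{N_j}$, carried by different frequencies. Let $c_j$ and $c_j^*$ be finitely many sequences supported in $[1,M]$. Let
$$u=\sum_{|l|\le D}u_le^{i\pi lx},\qquad v=\sum_{|l|\le D}v_le^{i\pi lx}$$
be even trigonometric polynomials. For $L>D$, evenness gives $ue_L=\sum_lu_le_{L+l}$.

Put $L_j=\lfloor N/(N_j+\frac12)\rfloor$, with $N$ so large that
$$L_j>(2M+1)D,\qquad N_j<\frac N{L_j+l}<N_j+1\quad(|l|\le D).$$
Define
$$h_j(x)=\sum_nc_j(n)\,(ue_{L_j})(nx),\qquad g_j(x)=\sum_mc_j^*(m)\,(ve_{L_j})(mx).$$

By (2-1), the pairing $\langle S_Ne_{n(L_j+l)},e_{m(L_j+l')}\rangle$ vanishes unless $kn(L_j+l)=m(L_j+l')$ for some $k$. In that case
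$$|kn-m|(L_j+l)=m|l'-l|\le2MD<L_j+l,$$
so $kn=m$ and $l=l'$. The pairing then equals $\kappa_k\big(N/(n(L_j+l))\big)=\kappa_k(N_j/n)$. Consequently
$$\langle S_Nh_j,g_j\rangle=\langle u,v\rangle\,\langle Q_{N_j}c_j,c_j^*\rangle.$$

Put $\mathbf c=(\sum_j|c_j|^2)^{1/2}$, and define $\mathbf c^*$ likewise. Since $|e_L|\le\sqrt2$, we have $(\sum_j|h_j(x)|^2)^{1/2}\le\sqrt2\sum_n\mathbf c(n)|u(nx)|$, and similarly for the $g_j$. The Marcinkiewicz–Zygmund theorem now gives
$$\Big|\langle u,v\rangle\sum_j\langle Q_{N_j}c_j,c_j^*\rangle\Big|\le2K_p\Big\|\sum_n\mathbf c(n)|u(nx)|\Big\|_p\,\Big\|\sum_m\mathbf c^*(m)|v(mx)|\Big\|_{p'}.\tag{3-1}$$
Neither $N$ nor $D$ appears here, so (3-1) extends to all even $u\in L^p$ and $v\in L^{p'}$.

Fix an irrational $\vartheta$, and let $E$ be the $\varepsilon$-neighborhood of $\{\pm\vartheta\}$ in $\mathbb R/2\mathbb Z$. If $nx$ and $mx$ both lie in $E$, with $n<m\le M$, then $m(nx)=n(mx)$ shows that one of $(m\pm n)\vartheta$ is within $2M\varepsilon$ of $2\mathbb Z$. For small $\varepsilon$ this is impossible. The sets $\{x:nx\in E\}$, $n\le M$, are then pairwise disjoint.

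Take $u=|E|^{-1/p}1_E$ and $v=|E|^{-1/p'}1_E$, where $|E|$ is normalized measure. Then $\langle u,v\rangle=1$, and the right side of (3-1) is $2K_p\|\mathbf c\|_{\ell^p}\|\mathbf c^*\|_{\ell^{p'}}$. Duality gives $R_p(f)\le2K_p$.

### 3.2. Proof that $K_p\le C_pR_p(f)^2$

Here $a$ may be any sequence with $a_1=1$ and $R_p(f)<\infty$. We first treat smoothed partial sums.

Fix $N>0$ and put $\delta=\frac12\log2$. Let $\eta_n$ be $\delta^{-1/2}$ times the indicator of $[\log(n/N),\log(n/N)+\delta]$, so that $\tau_k\eta_n=\eta_{kn}$. For a sine polynomial $h=\sum c(n)e_n$, define the $L^2(\mathbb R)$-valued function
$$Jh(x)=\sum_nc(n)e_n(x)\,\eta_n.$$
Then
$$\|Jh(x)\|_2^2=\frac1\delta\int\big|s_{[Ne^{y-\delta},\,Ne^y]}h(x)\big|^2dy.$$
The integral is a finite weighted sum. The set of $y$ with $2^j\le Ne^y<2^{j+1}$ has length $2\delta$, and for these $y$ the frequency interval lies in $[2^{j-1},2^{j+1})$. Hence (2-2) gives $\|Jh\|_{L^p(L^2)}\le C_p\|h\|_p$, uniformly in $N$. The same holds for $p'$.

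Put
$$m_N(n)=\langle P\eta_n,\eta_n\rangle=\frac1\delta\int_0^\delta1_{\{n\le Ne^{-y}\}}\,dy.$$
This equals 1 for $n\le N/\sqrt2$ and 0 for $n\ge N$. Let $V_N$ act on sine coefficients by $c\mapsto a*(m_N\cdot(b*c))$. Then
$$\langle\Gamma_k\eta_n,\eta_{kn}\rangle=\sum_{d|k}a_{k/d}b_d\,m_N(dn)=\langle V_Ne_n,e_{kn}\rangle.$$
For sine polynomials $h$ and $g$, it follows that
$$\langle V_Nh,g\rangle=\lim_{T\to\infty}\int_0^1\Big\langle\sum_kw_T(k)\,\Gamma_kJh(kx),\ Jg(x)\Big\rangle dx.$$
Apply Lemma 2.2 to the maps $x\mapsto kx$ of $\mathbb R/2\mathbb Z$, and use (2-3) and Lemma 2.3. We obtain $|\langle V_Nh,g\rangle|\le C_pR_p(f)\|h\|_p\|g\|_{p'}$, that is,
$$\|V_N\|_{L^p\to L^p}\le C_pR_p(f).\tag{3-2}$$
In particular, $\varphi=V_{\sqrt2}\,e_1$ belongs to $L^p$.

To remove the smoothing, let $\tilde m_N=1_{[1,N]}-m_N$, which is supported in $(N/\sqrt2,N]$. The operator $M_N$ that multiplies sine coefficients by $\tilde m_N$ is an average of operators $s_I$, so $\|M_N\|\le C_p$. We claim that
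$$S_N=V_N+V_{\sqrt2N}\,M_N\,(I-V_{N/\sqrt2}).\tag{3-3}$$

Write $c'=b*c$. The operator $I-V_{N/\sqrt2}$ sends $c$ to $a*((1-m_{N/\sqrt2})c')$. On $(N/\sqrt2,N]$ this sequence agrees with $c'$, because the proper divisors of an integer there are at most $N/2$. So the next factor $M_N$ produces $c''=\tilde m_Nc'$.

Proper multiples of integers in the support of $c''$ exceed $\sqrt2N$. Therefore $m_{\sqrt2N}\cdot(b*c'')=c''$, and $V_{\sqrt2N}$ sends $c''$ to $a*c''$. This proves (3-3).

The bound for $K_p$ follows from (3-2) and (3-3). By Lemma 2.1, (a) and (b) are equivalent.

### 3.3. Proof that (b) and (c) are equivalent

Put $\Pi_T(s)=\sum_kw_T(k)\Gamma_kk^{-s}$ and $f_T(s)=\sum_kw_T(k)a_kk^{-s}$. By Lemma 2.2, the multiplier norm of $\Pi_T(\sigma+i\,\cdot)$ equals
$$\big\|(w_T(k)k^{-\sigma}\Gamma_k)_k\big\|_{p,L^2}.\tag{3-4}$$

Assume (b). Then (3-4) is at most $R_p(f)$, and $\|\Pi_T(s)\|\le R_p(f)$ in $\mathbb C_+$. For $\eta=1_{(-\log2,0]}$ we have $P\tau_d\eta=0$ when $d\ge2$. Thus $\Pi_T(s)\eta=f_T(s+\partial)\eta$, and Plancherel's theorem yields
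$$\int_{-1}^1|f_T(s+i\xi)|^2d\xi\le CR_p(f)^2,\qquad s\in\mathbb C_+.$$
By subharmonicity, the $f_T$ are uniformly bounded in each half-plane $\Re s\ge\sigma>0$. Vitali's theorem gives the required extension of $f$. By Lemma 2.3, the same argument applies to $1/f$.

So $\Pi$ is analytic in $\mathbb C_+$, and Vitali's theorem also gives $\Pi_T\to\Pi$ there. Bounded pointwise limits do not increase multiplier norms. Hence (c) holds with the bound $R_p(f)$.

Conversely, assume (c) with a bound $R$. The identity $\Pi_T(s)=\int\Pi(s+it)\Phi_T(t)\,dt$ holds for large $\Re s$, and hence in $\mathbb C_+$. Therefore (3-4) is at most $R$. Letting $\sigma\to0$ and $T\to\infty$ gives $R_p(f)\le R$. This completes the proof of Theorem 3.1. ∎

*Remark.* For $p=2$, the multiplier norm in (c) is the norm of the Riesz projection in $L^2(|f(\sigma+it)|^2dt)$. By [10], these norms are bounded exactly when the weights satisfy Muckenhoupt's $A_2$ condition uniformly in $\sigma$. Section 5.3 shows that the case $p\ne2$ is different.

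*Remark.* The restriction $p>1$ loses nothing. The $\varphi_n$ are equimeasurable in modulus, and by Szarek's theorem [15] no normalized basis of $L^1(0,1)$ is uniformly integrable.

## 4. Some properties of bases of dilates

### 4.1. Change of exponent, characters, and duality

We say that a sequence $a$ *generates a basis of $L^p$* if it is the coefficient sequence of a function in $L^p(0,1)$ whose dilates form a basis.

**Theorem 4.1.** *Suppose that $a$ generates a basis of $L^p$. Then*

(i) *$a$ generates a basis of $L^r$ for every $r$ between $p$ and $2$, inclusive;*

(ii) *$(a_n\chi(n))_n$ generates a basis of $L^p$ for every character $\chi$;*

(iii) *$b$ generates a basis of $L^{p'}$.*

*Proof.* By (2-3) and Lemma 2.2, $\|\sum_kw_T(k)\chi(k)\Gamma_k\|\le R_p(f)$ for all $\chi$. Plancherel's theorem on $\mathbb Q_+$ gives $\|w_T\Gamma\|_{2,L^2}\le R_p(f)$. Interpolating and letting $T\to\infty$, we obtain $R_r(f)\le R_p(f)$, and Theorem 3.1 gives (i).

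Replacing $a$ by $\chi a$ replaces $\Gamma$ by $\chi\Gamma$, which gives (ii). Part (iii) follows from Lemma 2.3. ∎

### 4.2. The size of $f$ on vertical lines

**Theorem 4.2.** *Suppose that $a$ generates a basis of $L^p$. There is a constant $C$ such that, for $\lambda=\max(2,p')$ and for $\lambda=-\max(2,p)$,*
$$\frac1{|I|}\int_I|f(\sigma+it)|^\lambda dt\le C\,|f(\sigma+|I|+it_I)|^\lambda\tag{4-1}$$
*for every $\sigma>0$ and every bounded interval $I$, with center $t_I$.*

*Proof.* By Theorem 4.1, it is enough to treat $p\le2$ and $\lambda=p'$. Lemmas 2.2 and 2.3, with $X=L^p(\mathbb R)$, show that $\Pi_T(\sigma)$ has norm at most $R_p(f)$ on $L^p(\mathbb R)$. Hence $\|\Pi(\sigma)\eta\|_p\le R_p(f)\|\eta\|_p$ for $\eta\in L^2\cap L^p$.

Take $z=|I|+it_I$ and $\eta(y)=e^{zy}1_{(-\infty,0]}(y)$. Since $P\tau_d\eta=d^{-z}\eta$, we have
$$\Pi(s)\eta=\frac{f(s+\partial)\eta}{f(s+z)},$$
first for large $\Re s$ and then throughout $\mathbb C_+$. The Hausdorff–Young inequality gives
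$$\Big(\int\Big|\frac{f(\sigma+it)}{z-it}\Big|^{p'}dt\Big)^{1/p'}\le CR_p(f)\,|f(\sigma+z)|\,|I|^{-1/p}.$$
As $|z-it|\le2|I|$ on $I$, this proves (4-1). ∎

**Corollary 4.3.** *Let $\gamma=\min(1/2,1/p)$, and suppose that $\sum|a_n|(\log n)^\gamma<\infty$. Then $\{\varphi_n\}$ is a basis of $L^p(0,1)$ if and only if $\inf_{\mathbb C_+}|f|>0$.*

*Proof.* Suppose that we have a basis. Since $1/f$ is bounded for $\Re s\ge1$, (4-1) bounds the integrals of $|f|^{-1/\gamma}$ over all vertical unit segments in $\mathbb C_+$. The hypothesis gives $|f(s+it)-f(s)|\le C|t|^\gamma$. Hence
$$\sup_{s\in\mathbb C_+}\int_0^1\big(|f(s)|+Ct^\gamma\big)^{-1/\gamma}dt<\infty,$$
which forces $\inf|f|>0$.

The converse is known [3]. The Hewitt–Williamson theorem [9] says that $a\in\ell^1$ and $\inf_{\mathbb C_+}|f|>0$ imply $b\in\ell^1$. Then $h\mapsto\sum a_nh(n\,\cdot)$ is an automorphism of $L^p$ that takes $e_n$ to $\varphi_n$. ∎

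The corollary applies to all trigonometric polynomials, including those left undecided in [13].

*Example.* The following family is modeled on Babenko's conditional bases [2]. Let $f(s)=(1-2^{-s})^\theta$ with real $\theta\ne0$. We claim that its coefficients generate a basis of $L^p$ exactly when
$$-\min(1/2,1/p')<\theta<\min(1/2,1/p).$$
Necessity follows from (4-1) on letting $\sigma\to0$. For sufficiency we may assume $\theta>0$, by Theorem 4.1(iii).

Write $(1-z)^\theta=\sum A_kz^k$ and $(1-z)^{-\theta}=\sum B_kz^k$. The operator $Q_N$ preserves each chain $\{2^in:i\ge0\}$ with $n$ odd. On such a chain it is the truncation to some range $i\le i_0$, plus an operator taking position $i_0-l$ ($l\ge0$) to position $i_0+k$ ($k\ge1$) with coefficient
$$\sum_{j=0}^lA_{k+l-j}B_j=\frac{k(l+1)A_kB_{l+1}}{\theta(k+l)}=O\Big(\frac{k^{-\theta}(l+1)^\theta}{k+l}\Big).$$
The identity follows by induction on $l$, with $k+l$ fixed, from $(k+1)A_{k+1}=(k-\theta)A_k$ and $(l+1)B_{l+1}=(l+\theta)B_l$.

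Let $\mathcal M$ be the Hardy–Littlewood maximal operator in the variable $i$. The part with $l<k$, applied to $c$, is dominated by $C\mathcal Mc$. Choose $r$ with $1/(1-\theta)<r<\min(2,p')$. By Hölder's inequality, the transpose of the part with $l\ge k$ is dominated by $C(\mathcal M|c|^r)^{1/r}$. The Fefferman–Stein theorem [7] says that $\mathcal M$ is bounded on $\ell^{p_1}(\ell^{p_2})$ for $1<p_1,p_2<\infty$. Applying it with the exponents $(p,2)$ and $(p'/r,2/r)$ gives (1-1).

For $\theta>0$ we have $f(0)=0$, and $\sum|a_n|(\log n)^{\gamma'}<\infty$ for every $0<\gamma'<\theta$. So the exponent in Corollary 4.3 cannot be lowered, for any $p$.

## 5. The coefficients at the primes

In this section $p\ne2$, and
$$\alpha=\min(p,p'),\qquad\frac1\beta=\frac1\alpha-\frac12.$$
For an interval $I$ put $\mu(I)=\sum_{\log q\in I}|a_q|$. Call $I$ *admissible* if $I=[m2^k,(m+1)2^k)$ with integers $m\ge1$ and $k\ge0$. Each admissible interval lies in one of the admissible intervals $\Delta_j=[2^j,2^{j+1})$. Put $\rho_j=\mu(\Delta_j)$, and define
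$$F_\alpha(\mu)=\sup_{\mathcal I}\Big(\sum_{k\ge0}\Big(\sum_{I\in\mathcal I,\ |I|=2^k}\mu(I)^\alpha\Big)^{\beta/\alpha}\Big)^{1/\beta},\tag{5-1}$$
where $\mathcal I$ runs over finite disjoint families of admissible intervals.

At the limiting value $\alpha=1$, finiteness of (5-1) is Bohr's condition $\sum|a_q|<\infty$. At $\alpha=2$ it is Fefferman's condition for bounded mean oscillation, whose version for Dirichlet series is in [11].

### 5.1. A necessary condition

No multiplicativity is needed in this direction.

**Theorem 5.1.** *If $a$ generates a basis of $L^p$, then $F_\alpha(\mu)<\infty$. In particular, $\sum_j\rho_j^\beta<\infty$.*

*Proof.* Since $b_q=-a_q$, Theorem 4.1(iii) lets us assume $p=\alpha$. We have
$$\Gamma_q=a_q(\tau_qP-P\tau_q)=a_q\tau_q1_{(-\log q,0]}.$$
Apply (2-3) with the indicator of the primes, and multiply by a suitable character. It follows that the positive operator
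$$\mathcal LG(\omega)=\sum_q|a_q|\,\tau_q\big(1_{(-\log q,0]}\,G(\omega/q)\big)$$
has norm at most $R_p(f)$ on $\ell^p(\mathbb Q_+;L^2)$.

Fix $\mathcal I$, omitting intervals with $\mu(I)=0$. Let $H\subset\mathbb Q_+$ be the finitely generated group generated by the ratios of primes whose logarithms lie in the same member of $\mathcal I$. For large boxes $E\subset H$, the sets $E_I=\bigcap_{\log q\in I}qE$ satisfy $|E_I|/|E|\to1$. They are pairwise disjoint, since the total exponent of the primes belonging to $I$ is 1 on $E_I$ and 0 on the other sets.

For finitely many numbers $x_k\ge0$, put
$$\eta_k=x_k2^{-(k-1)/2}1_{(-2^k,-2^{k-1}]},\qquad G(\omega)=1_E(\omega)\sum_k\eta_k.$$
If $|I|=2^k$ and $\omega\in E_I$, then $\mathcal LG(\omega)\ge\sum_{\log q\in I}|a_q|\tau_q\eta_k$. This last function has integral $\mu(I)x_k2^{(k-1)/2}$ and lives on an interval of length $3\cdot2^{k-1}$. Its $L^2$ norm is therefore at least $\mu(I)x_k/\sqrt3$. Letting $E$ grow, we find
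$$\sum_kx_k^\alpha\sum_{I\in\mathcal I,\ |I|=2^k}\mu(I)^\alpha\le\big(\sqrt3R_p(f)\big)^\alpha\Big(\sum_kx_k^2\Big)^{\alpha/2}.$$
The exponent conjugate to $2/\alpha$ is $\beta/\alpha$, so $F_\alpha(\mu)\le\sqrt3R_p(f)$. The intervals $\Delta_j$ give the last assertion. ∎

### 5.2. Totally multiplicative coefficients

Put $\rho_j^*=2^j\max_{2^j\le m<2^{j+1}}\mu([m,m+1))$, where $m$ is an integer. Thus $\rho_j\le\rho_j^*$.

**Theorem 5.2.** *Let $a$ be totally multiplicative, with $|a_q|<1$ for all $q$. Then $a$ generates a basis of $L^p$ under either of the following conditions:*

(i) *$F_{\alpha_0}(\mu)<\infty$ for some $\alpha_0$ with $1<\alpha_0<\alpha$;*

(ii) *$\sum_j(\rho_j^*)^\beta<\infty$.*

We work in $\mathcal Y_p=\ell^p(\mathbb Q_+;L^2(\mathbb R))$. The operators $U_nG(\omega)=\tau_nG(\omega/n)$ are commuting positive isometries of this space. Let $Z_k$ be multiplication by $1_{\{|y|\le2^k\}}$, and put
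$$\Lambda_j=\sum_{\log q\in\Delta_j}|a_q|U_q.$$

**Lemma 5.3.** *Assume* (i) *or* (ii)*, and fix an integer $c\ge1$. The norm of $\Theta=\sum_{j\ge j_0}\Lambda_jZ_{j+c}$ on $\mathcal Y_p$ tends to $0$ as $j_0\to\infty$.*

*Proof.* Discard the primes with $\log q<2^{j_0}$. In case (ii), let $\varepsilon$ be the $\ell^\beta$ norm of the remaining $\rho_j^*$. In case (i), let $\varepsilon$ be the value of $F_{\alpha_0}$ for the remaining primes, and put $1/\beta_0=1/\alpha_0-1/2$, so that $2<\beta_0<\beta$.

In both cases $\|(\rho_j)\|_{\ell^\beta}\le\varepsilon$, and $\varepsilon\to0$ as $j_0\to\infty$. To see the latter in case (i), note that the sum over $k$ in (5-1) is superadditive in $\mathcal I$. So all families lying beyond a nearly extremal finite family have small sums.

Put $p_-=\min(p,2)$ and $p_+=\max(p,2)$. Then $p_-\ge\alpha$ and $1/p_--1/p_+=1/\beta$. Minkowski's inequality gives
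$$\Big\|\sum_iG_i\Big\|\le\sqrt B\Big(\sum_i\|G_i\|^{p_-}\Big)^{1/p_-},\qquad\Big(\sum_i\|G_i\|^{p_+}\Big)^{1/p_+}\le\Big\|\sum_iG_i\Big\|.\tag{5-2}$$
The first estimate holds when the supports in $y$ overlap at most $B$ times, and the second when they are disjoint. The main step is to prove
$$\Big(\sum_j\|\Lambda_jZ_{j+c}G\|^{p_-}\Big)^{1/p_-}\le C\varepsilon\|G\|,\tag{5-3}$$
with $C$ independent of $j_0$.

Let $\|G\|=1$. Put $G_0=Z_0G$ and $G_k=(Z_k-Z_{k-1})G$ for $k\ge1$, so that $\sum_k\|G_k\|^{p_+}\le1$. Since
$$\|\Lambda_j(Z_{j+c}-Z_j)G\|\le\rho_j\sum_{j<k\le j+c}\|G_k\|,$$
Hölder's inequality reduces (5-3) to the same estimate for $\Lambda_jZ_jG$. For $0\le k\le j$, split $\Lambda_j$ according to the admissible intervals of length $2^k$. Then (5-2) gives
$$\|\Lambda_jZ_k\|\le\sqrt3\,\mu_\alpha(j,k),\qquad\mu_\alpha(j,k)=\Big(\sum_{I\subset\Delta_j,\ |I|=2^k}\mu(I)^\alpha\Big)^{1/\alpha}.$$

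In case (ii), $\mu_\alpha(j,k)\le\rho_j^*2^{-(j-k)/\alpha'}$. Hence
$$\|\Lambda_jZ_jG\|\le\sqrt3\,\rho_j^*\sum_{k\le j}2^{-(j-k)/\alpha'}\|G_k\|,$$
and (5-3) follows from the inequalities of Hölder and Young.

In case (i), $\mu_\alpha(j,k)\le\mu_{\alpha_0}(j,k)\le\varepsilon$, and $\mu_{\alpha_0}(j,k)$ is nondecreasing in $k$. For $n\ge0$, let $J_{j,n}$ be the interval of integers $k\in[0,j]$ for which
$$2^{-n-1}\varepsilon<\mu_{\alpha_0}(j,k)\le2^{-n}\varepsilon.$$
With $G_{j,n}=\sum_{k\in J_{j,n}}G_k$, we have
$$\|\Lambda_jZ_jG\|\le\sqrt3\,\varepsilon\sum_n2^{-n}\|G_{j,n}\|.\tag{5-4}$$

Fix $n,l\ge0$, and consider the indices $j$ with $2^{-l-1}<\|G_{j,n}\|^{p_+}\le2^{-l}$. By (5-2), at most $2^{l+1}$ of the corresponding intervals $J_{j,n}$ can be pairwise disjoint. Choosing smallest right endpoints successively, we find at most $2^{l+1}$ integers $k_i$ that meet all these intervals.

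Assign each $j$ to one $k_i\in J_{j,n}$, and let $\nu_i$ be the number of indices assigned to $k_i$. For each $j$ assigned to $k_i$, partition $\Delta_j$ into admissible intervals of length $2^{k_i}$. The definition (5-1) then yields
$$\sum_i\big(\nu_i^{1/\alpha_0}2^{-n-1}\big)^{\beta_0}\le1.$$
Choose $\gamma$ with $\max(\alpha_0,p_-\beta_0/\beta)<\gamma<p_-$. Since $\nu_i\le\nu_i^{\gamma/\alpha_0}$ and $\gamma<\beta_0$, Hölder's inequality gives
$$\sum_i\nu_i\le C\,2^{n\gamma}\,2^{l(1-\gamma/\beta_0)}.$$
Using $p_-/p_+=1-p_-/\beta$ and summing over $l$, we obtain
$$\sum_j\|G_{j,n}\|^{p_-}\le C2^{n\gamma}\sum_{l\ge0}2^{l(p_-/\beta-\gamma/\beta_0)}\le C2^{n\gamma}.$$
As $\gamma<p_-$, (5-4) and Minkowski's inequality prove (5-3). The hypotheses are the same for $p$ and $p'$, so (5-3) also holds with $p'$ in place of $p$.

Finally, write
$$\Theta=\sum_j\Lambda_jZ_{j-1}+\sum_jZ_{j+c+1}\Lambda_j(Z_{j+c}-Z_{j-1}).$$
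The outputs of the first sum are supported in the intervals $[2^{j-1},2^{j+2}]$, which have bounded overlap. By positivity, (5-2), and (5-3), this sum has norm at most $C\varepsilon$. Transposition and the reflections used in Lemma 2.3 turn the second sum into $\sum_j(Z_{j+c}-Z_{j-1})\Lambda_jZ_{j+c+1}$ on $\mathcal Y_{p'}$. Its outputs also have bounded overlap, so the same argument applies. ∎

*Proof of Theorem 5.2.* Either hypothesis implies $\sum_q|a_q|^2<\infty$ and $\sum_j\rho_j^\beta<\infty$. Fix integers $d\ge\beta$ and $c$ with $2^c\ge8d$. Take $j_0$ large, in particular so large that $\|\Theta\|\le\frac12$.

Let $\mathcal W$ be the Banach algebra of Dirichlet series with summable coefficients. It acts contractively on $\mathcal Y_p$ through $n^{-s}\mapsto U_n$. Put
$$f_n=\prod_{\log q<2^{n+1}}(1-a_qq^{-s})^{-1},\qquad L_j=\sum_{\log q\in\Delta_j}a_qq^{-s},\qquad E_j^\pm=\sum_{l=0}^{d-1}\frac{(\pm L_j)^l}{l!}.$$
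The convolution operator belonging to $f_n$ is $f_nPf_n^{-1}$. By Lemma 2.3 and lower semicontinuity, it suffices to bound these operators uniformly in $n$.

In $\mathcal W$ we have
$$(1-a_qq^{-s})\,e^{a_qq^{-s}}=1+O(|a_q|^2),\qquad e^{\mp L_j}E_j^\pm=1+O(\rho_j^d).$$
The same estimates hold for the inverses, provided $j\ge j_0$ and $j_0$ is large. Therefore $f_n^{\pm1}$ equals $\prod_{j_0\le j\le n}E_j^\pm$ times a factor that is bounded in $\mathcal W$. It remains to bound
$$X_n=E_n^+\cdots E_{j_0}^+\,P\,E_{j_0}^-\cdots E_n^-.$$
Put $W_i=\prod_{j_0\le j\le i}E_j^+E_j^-$. Moving $P$ to the right gives
$$X_n=W_nP+\sum_{i=j_0}^nW_{i-1}\;E_n^+\cdots E_i^+\,[P,E_i^-]\,E_{i+1}^-\cdots E_n^-.\tag{5-5}$$
Since $E_j^+E_j^-=1+O(\rho_j^d)$, all the $W_i$ are dominated coefficientwise by a single $W\in\mathcal W$.

Expand the products following $W_{i-1}$ in (5-5), using $[P,U_k]=-U_k1_{(-\log k,0]}$. Each term is a multiple of a word $U_{q_\nu}\cdots U_{q_1}$, $\nu\ge1$, applied after restriction to an interval in $y$. View $U_q$ as a step of length $\log q$, and give it index $j$ when $\log q\in\Delta_j$.

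Along the word, the indices decrease weakly to $i$ and then increase weakly, and each occurs fewer than $2d$ times. Because of the commutator, the point $y$ crosses 0 during a step of index $i$. Hence, just before any step of index $j$,
$$|y|\le2d\sum_{j'\le j}2^{j'+1}\le2^{j+c}.$$
We may therefore insert $Z_{j+c}$ before every step of index $j$.

A word determines $i$ as its smallest index. Its different occurrences come only from dividing its $m$ steps of index $i$ between $E_i^-$ and $E_i^+$. Since $\sum_{l+l'=m}1/(l!\,l'!)=2^m/m!\le2$, the absolute values of its coefficients total at most $2\prod_l|a_{q_l}|$. Thus, pointwise,
$$|X_nG|\le W\Big(I+2\sum_{\nu\ge1}\Theta^\nu\Big)|G|.$$
It follows that $\|X_n\|\le3\|W\|_{\mathcal W}$. Hence $R_p(f)<\infty$, and Theorem 3.1 applies. ∎

**Corollary 5.4.** *Let $a$ be totally multiplicative, with $|a_q|<1$ for all $q$, and let $p\ne2$.*

(a) *Let $\alpha_*$ be the infimum of the $\alpha_0\in(1,2)$ with $F_{\alpha_0}(\mu)<\infty$, or $2$ if there are none. Then $a$ generates a basis of $L^p$ if $\min(p,p')>\alpha_*$, and does not if $\min(p,p')<\alpha_*$.*

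(b) *If $q|a_q|$ is eventually nonincreasing, then $a$ generates a basis of $L^p$ if and only if*
$$\sum_q\frac{(q|a_q|)^\beta}q<\infty,\qquad\beta=\frac{2p}{|p-2|}.$$

*Proof.* Part (a) combines Theorems 5.1 and 5.2(i).

For (b), let $x_j$ be the value of $q|a_q|$ at the first prime with $\log q\in\Delta_j$. The estimates of Chebyshev and Mertens give $\sum_{m\le\log q<m+1}1/q=O(1/m)$ and $\sum_{\log q\in\Delta_j}1/q\to\log2$. So, for large $j$,
$$\tfrac12x_{j+1}\le\rho_j\le\rho_j^*\le Cx_j.$$
The series in (b) converges exactly when $\sum x_j^\beta<\infty$. Now apply Theorems 5.1 and 5.2(ii). ∎

### 5.3. The square function cannot be dispensed with

*Example.* For $\theta>0$, let $a$ be totally multiplicative, with
$$a_q=\frac1{q(\log\log q)^\theta}\quad(q\ge17),\qquad a_q=0\quad(q<17).$$
Since $|a_n|\le1/n$, the function $\varphi$ lies in every $L^p$ with $p<\infty$. By Corollary 5.4 and Theorem 4.1, *its dilates form a basis of $L^p$ if and only if*
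$$\Big|\frac1p-\frac12\Big|<\theta.$$
They form a Riesz basis of $L^2$ only for $\theta>1$. Thus, for $\frac12\le\theta\le1$, we obtain a basis of every $L^p$, $1<p<\infty$, that is conditional in $L^2$.

Now let $0<\theta<\frac12$, so that the basis property fails for some $p$. Nevertheless, two natural weaker conditions hold for all exponents.

First, (4-1) holds for every real $\lambda$. Indeed, the totally multiplicative sequence with values $\lambda a_q/2$ at large primes, and 0 at the others, generates a basis of $L^2$. Its Dirichlet series has modulus comparable to $|f|^{\lambda/2}$, so Theorem 4.2 applies. In particular, every real power of $|f|$ is an $A_2$ weight, uniformly on vertical lines.

Second, $\sup_N\|Q_N\|_{\ell^p\to\ell^p}<\infty$ for all $1<p<\infty$. To see this, repeat the proof of Theorem 5.2(ii) in $\ell^p(\mathbb Q_+;L^p(\mathbb R))$. There (5-2) holds with $p_-=p_+=p$ and with $B$ in place of $\sqrt B$, so Lemma 5.3 needs only $\rho_j^*\to0$. The rest of the proof needs only $\sum|a_q|^2<\infty$ and $\sum\rho_j^d<\infty$ for some integer $d$. These conditions hold because $\rho_j^*=O(j^{-\theta})$. Lemma 2.3 then gives the assertion.

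## 6. Questions for further study

Theorem 3.1 applies to every generator, but we have not reduced it to an explicit coefficient test in every case. For totally multiplicative coefficients without monotonicity, Corollary 5.4 gives no such test when $\min(p,p')=\alpha_*$.

By Theorem 4.1, the exponents for which a given sequence generates a basis form either the empty set or an interval containing 2. Our examples give the intervals $(1,p_0)$, $(p_0',\infty)$, and $(p_0',p_0)$ for every $p_0>2$. We do not know exactly which intervals occur.

Finally, the proof of Theorem 3.1 relies on the natural ordering of the dilates. Bases obtained after a rearrangement would require a different approach.
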